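\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\PSL}{{\rm PSL}}\newcommand{\SL}{{\rm SL}}
\newcommand{\Pic}{{\rm Pic}\,}

\title{The Hasse norm principle in degree $12$ via block systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K/k$ be a separable extension of degree $12$, $T$ its norm one torus
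and $X$ a smooth compactification of $T$.
Hoshi, Kanai and Yamasaki found $H^1(k,\Pic\overline X)$ and, for number fields,
$\Sha(T)$ by computer, one Galois group at a time.
We determine both groups by hand.
The Galois groups with $H^1(k,\Pic\overline X)\neq0$ fall into four types.
Apart from three groups, which we treat separately, the Hasse norm principle
is governed by one condition for each type.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Let $K/k$ be a separable field extension of degree $12$ with Galois closure $L/k$.
Put $G={\rm Gal}(L/k)$ and $H={\rm Gal}(L/K)$, and view $G$ as a transitive group
on $\Omega=G/H$. Its block systems correspond to the intermediate fields of $K/k$.
Let $T=R^{(1)}_{K/k}(\bG_m)$ and let $X$ be a smooth $k$-compactification of $T$.
The symbols $C_n$, $D_n$ (of order $2n$), $A_n$, $S_n$ and $V_4$ have their usual
meaning, and $12Tm$ refers to the catalogue of the $301$ transitive groups of
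degree $12$ (\cite{Roy87}, \cite{CHM98}).
Over a number field, $\Sha(T)$ is the Shafarevich--Tate group and $A(T)$ is the
defect of weak approximation.

By Ono \cite{Ono63}, $\Sha(T)$ is the obstruction to the Hasse norm principle for $K/k$.
Kunyavskii \cite{Kun84} determined it in degree $4$, Drakokhrust and Platonov
\cite{DP87} in degree $6$, and Hoshi, Kanai and Yamasaki \cite{HKY23} in degree $12$.
The proof in \cite{HKY23} computes a flabby resolution in GAP for $299$ groups.
For each of the $64$ groups with $H^1(k,\Pic\overline X)\ne0$, it then tests every
conjugacy class of subgroups as a decomposition group.
Other treatments cover parts of the result: Macedo and Newton \cite{MN22} deal with
$G\simeq A_n,S_n$, and Oki \cite{Oki25} with groups having a normal Sylow $3$-subgroup.
We give a proof for all $G$ which needs neither a computer nor a list of the
imprimitive groups.

Let $E$ be $C_4$ or $V_4$, written additively.
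On $E\times\bZ/3\bZ$, with blocks $\Omega_i=E\times\{i\}$, let $E^3$ act by
translations and put $\sigma(a,i)=(a,i+1)$.
Fix a group $D_4$ of permutations of $E$ containing the translations, and let
$Z=\{0,z\}\le E$ be its center.
For $d\in D_4$ put $\tau_d(a,i)=(d(a),-i)$. Define subgroups of $E^3$ by
\begin{gather*}
Q^{(1)}=\{a_0+a_1+a_2=0\},\qquad Q^{(2)}=\{a_0+a_1+a_2\in Z\},\\
Q^{(3)}=\{a_0\equiv a_1\equiv a_2 \bmod Z\}.
\end{gather*}

\begin{definition}
We distinguish four types of transitive groups $G$ of degree $12$.
\begin{itemize}
\item[(A)] $G$ induces $\overline G=V_4$ or $A_4$ on a system of four blocks.
\item[(B)] $G$ induces $\overline G=A_4$ or $A_5$ on a system of six blocks, and $G$ is
not of the form $\Gamma$ or $\Gamma\times C_2$ with $\Gamma\simeq A_4,A_5$ transitive on $\Omega$.
\item[(C)] $G=\langle Q^{(j)},\sigma,\tau_d\rangle$ with $j\in\{1,2,3\}$ and
$d\in D_4\setminus E$, where $d^2=1$ if $j=1$.
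\item[(D)] $(G,H)$ is $(S_4,\langle(12)(34)\rangle)$, $(A_5,C_5)$, $(S_5,D_5)$ or
$(\PSL_2(\bF_{11}),C_{11}\rtimes C_5)$.
\end{itemize}
\end{definition}

Three groups of type (B) are special. The groups $12T31$ and $12T32$ are
$Q^{(1)}\rtimes\langle\sigma\rangle$ for $E=C_4$ and $E=V_4$ respectively.
The group $12T57$ is generated by $\sigma$ and an element of $(D_4)^3$ whose components
are a $4$-cycle, a transposition and a non-central double transposition.

\begin{theorem}[{cf.\ Hoshi, Kanai and Yamasaki \cite[Theorem 1.1]{HKY23}}]\label{main1}
The group $H^1(k,\Pic\overline X)$ is non-zero exactly when $G$ is of type
{\rm (A)}, {\rm (B)}, {\rm (C)} or {\rm (D)}.
It is then $\bZ/4\bZ$ for $12T31$ and $12T57$, $(\bZ/2\bZ)^{\oplus2}$ for $12T32$,
and $\bZ/2\bZ$ otherwise.
\end{theorem}

\begin{center}
Table $1$: catalogue numbers of the four types\\[1mm]
\begin{tabular}{llp{8.2cm}}
Type & & $m$ with $G=12Tm$\\\hline
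(A) & $\overline G=V_4$ & 2, 3, 10, 16, 18, 34, 37, 40, 47, 70, 71, 77, 117, 130, 168, 171,
172, 174, 210, 214, 242, 246, 261\\
 & $\overline G=A_4$ & 4, 20, 43, 122, 132, 133, 176, 194, 232, 234, 271, 280\\
(B) & $\overline G=A_4$ & 7, 31, 32, 55, 56, 57, 59, 61, 88, 92, 93, 144, 188\\
 & $\overline G=A_5$ & 75, 230, 255\\
(C) & $E=C_4$ & 64, 65 $(j=1)$; \ 96, 97 $(j=2)$; \ 54 $(j=3)$\\
 & $E=V_4$ & 66 $(j=1)$; \ 100, 102 $(j=2)$; \ 52 $(j=3)$\\
(D) & & 9, 33, 74, 179\\\hline
\end{tabular}
\end{center}
\medskip

Table 1 only translates types into names, and the proofs of the two theorems do not use it.
Generators and block actions of every $12Tm$ are tabulated (\cite{CHM98}, \cite{LMFDB}),
so its type can be read off without any cohomology. This naming is not derived here.
We sorted the $64$ numbers of \cite[Table 1]{HKY23} by order and structure and made no
machine search of the catalogue.

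\begin{theorem}[{cf.\ Hoshi, Kanai and Yamasaki \cite[Theorem 1.3]{HKY23}}]\label{main2}
Let $k$ be a number field, and let $G_v$ run over the decomposition groups of all places
$v$ of $L$. If $G$ is of none of the four types, then $A(T)=\Sha(T)=0$. Otherwise:

{\rm (i)} If $G\ne12T31,12T32,12T57$, then one of $A(T)$, $\Sha(T)$ is $0$ and the other
is $\bZ/2\bZ$. We have $\Sha(T)=0$ if and only if some $D=G_v$ satisfies the condition
in Table $2$.

{\rm (ii)} If $G=12T31$ or $12T32$, then $\Sha(T)\simeq E/\sum_vE(G_v)$, where
\[E(D)=\{a\in E\mid (a,0,-a)\in D\text{ and }(a,-a,0)\in D\}.\]

{\rm (iii)} If $G=12T57$, let $Q$ be its Sylow $2$-subgroup. Then $\Sha(T)=0$ if some
$G_v$ contains $Q$. Failing this, $\Sha(T)\simeq\bZ/2\bZ$ if some $G_v\cap Q$ has an
element of order $4$ and fixes no point of $\Omega$. In all other cases
$\Sha(T)\simeq\bZ/4\bZ$.
\end{theorem}

\begin{center}
Table $2$: the condition on a subgroup $D\le G$\\[1mm]
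\begin{tabular}{lp{10.6cm}}
Type & Condition\\\hline
(A) & The image of $D$ in $\overline G$ contains $V_4$.\\[1mm]
(B) & There are $g_1,g_2,g_3\in D$, mapping to the three involutions of a subgroup
$V_4\le\overline G$, such that each of $g_1$, $g_2$, $g_3$, $g_1g_2g_3$ fixes a point of $\Omega$.\\[1mm]
(C) & (C1) $D\cap E^3$ contains elements $(a,0,*)$ and $(a,*,0)$ with $a\notin Z$, or\newline
(C2) $D\cap E^3$ contains an element $(z,0,*)$, and some element of $D$ preserves $\Omega_0$
and induces a transposition on it.\\[1mm]
(D) & $D\cap[G,G]$ contains a subgroup $V_4$.\\\hline
\end{tabular}
\end{center}
\medskip

Section \ref{S2} collects known results. Section \ref{S3} gives two elementary
descriptions of the cohomology classes involved. Sections \ref{S4} and \ref{S5} prove
the two theorems. Section \ref{S6} relates Theorem \ref{main2} to the tables of \cite{HKY23}.

\section{Norm one tori and the Hasse norm principle}\label{S2}

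In this section and the next, $G$ is any finite group and $\Omega$ is a finite non-empty $G$-set.
We write $G_x$ and $G_{xy}=G_x\cap G_y$ for stabilizers and $G|_\Omega$ for the induced
permutation group. The \emph{characters} of $G$ are the elements of
$G^\vee={\rm Hom}(G,\bQ/\bZ)=H^2(G,\bZ)$. A subscript $(p)$ denotes the $p$-primary part.
Let $J_\Omega=\bZ^\Omega/\bZ$ be the lattice of functions modulo constants, and put
\[
B(G,\Omega)={\rm Ker}\Bigl\{H^2(G,J_\Omega)\to\prod_{g\in G}H^2(\langle g\rangle,J_\Omega)\Bigr\}.
\]
This is contravariant in $\Omega$. Restriction to a subgroup of index prime to $p$ is
injective on $B(G,\Omega)_{(p)}$. If $G$ acts freely, then $B(G,\Omega)=H^3(G,\bZ)$,
the Schur multiplier.

\begin{theorem}[{Colliot-Th\'el\`ene and Sansuc \cite[Proposition 9.5]{CTS87};
Tate, see \cite[Theorem 6.10]{PR94}; Voskresenskii \cite[Theorem 6]{Vos70}}]\label{known}
In the situation of Section \ref{S1}, $H^1(k,\Pic\overline X)\simeq B(G,\Omega)$.
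If $k$ is a number field, then $\Sha(T)$ is dual to
$\{\beta\in B(G,\Omega)\mid\beta|_{G_v}=0\text{ for all }v\}$, and there is an exact
sequence $0\to A(T)\to B(G,\Omega)^\vee\to\Sha(T)\to0$.
\end{theorem}

\begin{lemma}[{Macedo and Newton \cite[Section 3]{MN22}}]\label{odd}
Let $\pi:\Omega\to\Omega'$ be a $G$-map whose fibres all have $m$ elements.
If $p\nmid m$, then $\pi^*:B(G,\Omega')_{(p)}\to B(G,\Omega)_{(p)}$ is bijective.
In particular $B(G,\Omega)_{(p)}=0$ for $p\nmid|\Omega|$.
\end{lemma}
\begin{proof}
Summation over fibres gives $\pi_*:J_\Omega\to J_{\Omega'}$ with $\pi_*\pi^*=m$.
The endomorphism $\pi^*\pi_*-m$ of $\bZ^\Omega$ kills the constants, so on $J_\Omega$ it
factors through $\bZ^\Omega$. It therefore kills $B(G,\Omega)$, because
$H^2(G,\bZ^\Omega)=\bigoplus_{x\in G\backslash\Omega}G_x^\vee$ is detected on cyclic subgroups.
\end{proof}

We also use some classical facts (see \cite[Appendix B]{DM96} and \cite{Kar87}).
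A primitive group of degree $12$ is $\PSL_2(\bF_{11})$ or is $3$-transitive.
The primitive groups of degree $6$ are $A_5$, which is $2$-transitive, and its overgroups
$S_5$, $A_6$, $S_6$, which are $3$-transitive.
The Schur multiplier is trivial for $C_n$ and $S_3$, and has order $2$ for
$V_4$, $A_4$, $A_5$ and $\PSL_2(\bF_{11})$.
The perfect double covers of $A_5$ and $A_6$ are $\SL_2(\bF_5)$ and $\SL_2(\bF_9)$.

\section{Partial characters and cocycles on triples}\label{S3}

The definition of $J_\Omega$ gives an exact sequence
\begin{equation}\label{les}
G^\vee\to H^2(G,\bZ^\Omega)\to H^2(G,J_\Omega)\xrightarrow{\partial}H^3(G,\bZ).
\end{equation}
Its second term consists of the $G$-equivariant families $(\chi_x)_{x\in\Omega}$ with
$\chi_x\in G_x^\vee$. For $\beta\in H^2(G,J_\Omega)$, let $\beta_{xy}\in G_{xy}^\vee$ be
its image under the $G_{xy}$-map $J_\Omega\to\bZ$, $f\mapsto f(y)-f(x)$.
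If $\beta$ comes from $(\chi_x)$, then $\beta_{xy}=\chi_y-\chi_x$.

The next proposition and definition are a dual form of the first obstruction of
Drakokhrust and Platonov \cite[Theorems 1 and 2]{DP87}.

\begin{proposition}\label{two}
A class $\beta\in H^2(G,J_\Omega)$ lies in $B(G,\Omega)$ if and only if
$\beta_{xy}=0$ for all $x,y\in\Omega$.
\end{proposition}
\begin{proof}
Characters are detected on cyclic subgroups, so the condition is necessary.
For sufficiency we may assume that $G$ is cyclic of prime power order, and we must show $\beta=0$.
As $H^3(G,\bZ)=0$, the class comes from a family with $\chi_x=\chi_y$ on $G_{xy}$.
The groups $G_x$ form a chain. Extend the character of the largest one to $G$ and apply \eqref{les}.
\end{proof}

\begin{definition}
A \emph{partial character} is a conjugation invariant function
$\chi:\bigcup_xG_x\to\bQ/\bZ$ which is a homomorphism on every $G_x$.
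It \emph{extends to} $D\le G$ if some character of $D$ agrees with $\chi$ on every $D_x$.
\end{definition}

By \eqref{les} and Proposition \ref{two}, a partial character $\chi$ defines a class
$[\chi]\in B(G,\Omega)$. These classes make up $B(G,\Omega)\cap{\rm Ker}\,\partial$, and
\[
[\chi]|_D=0\iff\chi\text{ extends to }D.
\]
Here is the basic example. If all $G_x$ are isomorphic to $C_2$ or $D_5$, define $\kappa$
to be $1/2$ on involutions and $0$ on elements of odd order. This partial character does
not extend to any subgroup $V_4$ whose three involutions have fixed points.

Part (ii) below is a group-theoretic form of a result of Bayer-Fluckiger, Lee and Parimala
\cite{BLP19}, which is also used in \cite{Oki25}.

\begin{lemma}\label{char}
{\rm (i)} Let $P\le G$ have index prime to $p$, and let $\Delta$ be a $P$-orbit.
If $\beta\in B(G,\Omega)_{(p)}$ has image $0$ in $B(P,\Delta)$, then $\beta=[\chi]$, where
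$\chi$ agrees with a character $\lambda$ of $P$ on all $P_x$ with $x\in\Delta$.
Both $\chi$ and $\lambda$ can be taken $p$-primary.

{\rm (ii)} Let $S$ be an elementary abelian $p$-group of order at least $p^3$, acting
faithfully with all orbits of length $p$. Then each partial character extends uniquely to $S$.
\end{lemma}
\begin{proof}
(i) We have $\partial\beta|_P=0$, hence $\partial\beta=0$. Now apply \eqref{les} to
$(G,\Omega)$ and to $(P,\Delta)$.

(ii) The characters of $S$ which agree with $\chi$ on $S_x$ form an affine line $\ell_x$ in
the $\bF_p$-space $S^\vee$. Any two of these lines meet, since $S$ is abelian.
Their directions span $S^\vee$ by faithfulness, so they do not lie in a plane.
Pairwise meeting lines which are not coplanar have exactly one common point.
\end{proof}

The second description is modelled on the cohomology of two-graphs, due to Mallows and Sloane
\cite{MS75} and Cameron \cite{Cam77}. Let $(\mathcal C^\bullet,\delta)$ be the cochain complex
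of the simplex with vertex set $\Omega$. Thus $\mathcal C^i$ consists of the functions
$\Omega^{i+1}\to\bQ/\bZ$ which change sign when two arguments are interchanged and vanish
when two arguments coincide. Let $\mathcal Z^2\le\mathcal C^2$ be the group of cocycles.

\begin{proposition}\label{triple}
There is a natural isomorphism $B(G,\Omega)\simeq(\mathcal Z^2)^G/\delta((\mathcal C^1)^G)$.
In particular, inflation identifies $B(G|_\Omega,\Omega)$ with $B(G,\Omega)$.
\end{proposition}
\begin{proof}
The simplex is acyclic, so $0\to J_\Omega\otimes\bQ/\bZ\to\mathcal C^1\to\mathcal Z^2\to0$ is exact.
The stated quotient is therefore the kernel of
\[H^2(G,J_\Omega)=H^1(G,J_\Omega\otimes\bQ/\bZ)\to H^1(G,\mathcal C^1).\]
By Shapiro's lemma, the target is a sum of groups $H^1(G_{\{x,y\}},\bQ/\bZ)$, in which the
elements interchanging $x$ and $y$ act by $-1$. Each summand embeds in $G_{xy}^\vee$,
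because $H^1(C_2,\bQ/\bZ)=0$ for the action by $-1$.
The image of $\beta$ in $G_{xy}^\vee$ is $\beta_{xy}$, so Proposition \ref{two} applies.
\end{proof}

\begin{corollary}\label{van}
{\rm (i)} If $G$ is transitive on $3$-subsets of $\Omega$ and some element induces a
transposition on a $3$-subset, then $B(G,\Omega)=0$.

{\rm (ii)} Let $\overline\Omega$ be a system of at least two blocks. Suppose that, whenever
$x,x'$ lie in one block and $y,y'$ lie outside it, some element of $G_{yy'}$ sends $x$ to $x'$.
Then $B(G,\overline\Omega)\to B(G,\Omega)$ is bijective.
\end{corollary}
\begin{proof}
Let $c$ be an invariant cocycle.

(i) On triples of distinct points, $c$ has a constant value $t=-t$. So $c=\delta a$, where
$a(x,y)=t$ for $x\ne y$.

(ii) For points as in the statement, $c(x,y,y')=c(x',y,y')$, so the cocycle relation gives
$c(x,x',y)=c(x,x',y')$. Call this value $a(x,x')$, and put $a=0$ on pairs from different blocks.
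Then $a$ is invariant and $c-\delta a$ vanishes on all triples $(x,x',y)$.
By the cocycle relation it also vanishes on triples inside a block, and then it depends only
on the blocks of its arguments. This proves surjectivity.
For injectivity, note that an invariant $1$-cochain satisfies $a(x,y)=a(x',y)$, so its values
on pairs from different blocks define an invariant cochain on $\overline\Omega$.
\end{proof}

We need some known small cases (cf.\ \cite{Kun84}, \cite{DP87}).

\begin{lemma}\label{small}
Let $G$ be a transitive permutation group on $\Omega$.

{\rm (i)} If $G$ is $V_4$, $A_4$, $A_5$ or $\PSL_2(\bF_{11})$ and $|G_x|$ is odd, then
$B(G,\Omega)_{(2)}\simeq\bZ/2\bZ$. Its generator is non-zero on $D\le G$ exactly when $D$
contains a subgroup $V_4$.

{\rm (ii)} If $|\Omega|\le4$ and $G\ne V_4,A_4$, then $B(G,\Omega)=0$.

{\rm (iii)} If $G$ is primitive of degree $6$, then $B(G,\Omega)_{(2)}=0$ unless $G=A_5$.
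For $A_5$ it has order $2$ and is generated by $[\kappa]$.
\end{lemma}
\begin{proof}
(i) Lemma \ref{odd} for $G\to\Omega$ gives $B(G,\Omega)_{(2)}\simeq H^3(G,\bZ)_{(2)}$.
If $D$ contains $V_4$, it has odd index. Otherwise its Sylow $2$-subgroups are cyclic.

(ii) Either $G$ is cyclic and regular, or Corollary \ref{van} (i) applies.

(iii) Corollary \ref{van} (i) leaves only $A_5$. Its Sylow subgroup $V_4$ has orbits of
length $2$, so every $2$-primary class comes from a partial character by Lemma \ref{char} (i).
As $G_x\simeq D_5$, the only non-zero one is $\kappa$, and it does not extend to $V_4$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{S4}

Let $G$ be transitive of degree $12$ and put $B=B(G,\Omega)$. By Theorem \ref{known} we have
to compute $B$. After disposing of the prime $3$, we divide the proof according to the sizes
of the blocks.

\subsection*{(1) $B$ is a $2$-group}
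By Lemma \ref{odd} only the prime $3$ is in question. Let $\beta\in B_{(3)}$ and let $S$ be a
Sylow $3$-subgroup. Its orbits have lengths $3,9$ or $3,3,3,3$. Take $x$ in an orbit of
length $3$. By Lemmas \ref{char} (i) and \ref{small} (ii), $\beta=[\chi]$ with $\chi=\lambda$
on $S_x$ for some $\lambda\in S^\vee$. It suffices to extend $\chi$ to $S$.

Suppose that $y$ lies in an orbit of length $9$. The character $\chi-\lambda$ of $S_y$ is
trivial on $S_y\cap S_x$, so it is the restriction of a character $\mu$ of $S/S_x\simeq C_3$.
Then $\lambda+\mu$ extends $\chi$.

Otherwise $S$ is elementary abelian. The case $|S|=3$ is trivial, and $|S|\ge27$ is
Lemma \ref{char} (ii). Let $|S|=9$. Each $S_y$ is a Sylow subgroup of $G_y$, so the $S_y$ are
conjugate in $G$ and fix equally many points. Hence there are $1$, $2$ or $4$ of them.
If there are at most two, $\chi$ extends. If there are four, $N_G(S)$ permutes them
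transitively by Burnside's fusion theorem. Its image in ${\rm GL}_2(\bF_3)$ then has order
divisible by $4$, so it contains $-1$, the only involution of $\SL_2(\bF_3)$.
Thus $\chi(s)=\chi(s^{-1})$, and $\chi=0$ on $S$.

From now on, all characters are understood to be $2$-primary.

\subsection*{(2) Blocks of size $3$}
If $\overline\Omega$ is a system of four blocks, then $B\simeq B(G,\overline\Omega)$ by
Lemma \ref{odd}. By Lemma \ref{small}, this is $\bZ/2\bZ$ for type (A) and $0$ otherwise.

The other types have no blocks of size $3$. This is clear for the non-solvable groups, and
for $S_4$, whose subgroups of order $6$ contain no double transposition.
The remaining groups have blocks of size $4$. If blocks of both sizes exist, then
$G\le S_3\times S_4$, so
\begin{equation}\label{faith}
\text{the kernel $Q$ of the action on the three blocks is faithful on each of them.}
\end{equation}
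This fails in type (C). In type (B) it would make $Q$ a subgroup of $D_4$ with an
automorphism of order $3$, so that $G=A_4$, which is excluded.

\subsection*{(3) Blocks of size $4$, none of size $3$}
Let $\Omega_0,\Omega_1,\Omega_2$ be any system of three blocks. Let $P$ be the stabilizer of
$\Omega_0$ and $Q$ the kernel of the action on the blocks. Then $G/Q$ is $C_3$ or $S_3$,
according as $P=Q$ or not. Since $H^2(G/Q,\bQ/\bZ)=0$, every $G$-invariant character of $Q$
extends to $G$. Choose a $3$-element $\sigma$ with $\sigma\Omega_i=\Omega_{i+1}$.
As there are no blocks of size $3$,
\begin{equation}\label{star}
\text{$G$ is not regular, and if $Q$ is a $2$-group then $\sigma$ does not centralize it.}
\end{equation}
(Otherwise $\langle\sigma\rangle$ would be a normal subgroup of order $3$ in the second case.)

\medskip\noindent
(3-1) \emph{$Q$ is intransitive on $\Omega_0$.}
Then $G/Q\simeq S_3$, and $Q$ has six orbits of length $2$ and contains $G_x\ne1$.
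The three Sylow $2$-subgroups generate $G$, so one of them does not normalize $G_x$.
It induces $D_4$ on its orbit through $x$. By Lemmas \ref{char} (i) and \ref{small} (ii),
every class is of the form $[\chi]$.

If $|Q|\ge8$, then $\chi$ extends uniquely to $Q$ by Lemma \ref{char} (ii).
The extension is $G$-invariant, so it extends to $G$ and $B=0$.
Otherwise \eqref{star} forces $Q=V_4$ and $G=S_4$ with $G_x\le V_4$.
This is of type (D), and $B=\langle[\kappa]\rangle\simeq\bZ/2\bZ$.

\medskip\noindent
(3-2) \emph{A formula for $B$.}
In the rest of (3), $Q$ is transitive on $\Omega_0$.
We claim that every $\beta\in B$ has image $0$ in $B(P,\Omega_0)$.

If not, then $P|_{\Omega_0}$ is $V_4$ or $A_4$. So $Q\le(A_4)^3$, and its Sylow subgroup
$M=Q\cap(V_4)^3$ is normal in $G$ and transitive on each block. By Lemma \ref{small} (i),
\[\partial\beta|_M\in H^3(M,\bZ)={\rm Hom}(\textstyle\bigwedge^2M,\bQ/\bZ)\]
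is inflated from the non-zero alternating form on $M|_{\Omega_0}=V_4$.
Its radical is therefore $M_x$, where $x\in\Omega_0$. The form is $G$-invariant, so $M_x$ is
normal in $G$, hence trivial. Thus $M\simeq V_4$. As $M$ is its own centralizer in $Q$, we get
$Q\simeq A_4$ or $Q=M$. In the first case the fixed points of $Q_x$ form a block of size $3$.
In the second case $P|_{\Omega_0}=V_4$, so $P$ and its conjugates centralize $Q$.
Either $P=Q$ and $G$ is regular, or these conjugates generate $G$. Both contradict
\eqref{star}, and the claim follows.

On $\widehat Q=(Q^\vee)_{(2)}$ consider the idempotent $e=(1+\sigma+\sigma^2)/3$, which commutes
with $G$. Write $\mu'=\mu-e\mu$, and use a prime also for images of subgroups.
Let $U\le\widehat Q$ consist of the characters trivial on all $Q_x$ with $x\in\Omega_0$.
Let $W$ consist of those trivial on all $Q_{xy}$ with $x\in\Omega_0$ and $y\in\Omega_1$. Put
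\[
\Lambda=\{\lambda\in\widehat Q'\mid(1-\sigma)\lambda\in W\},\qquad
Y=\{\eta\in U\mid e\eta=0\}\le U'.
\]
With a superscript $P$ denoting the $P$-invariant elements, we have
\begin{equation}\label{formula}
B\simeq\Lambda^P/(U^P)'.
\end{equation}
Indeed, by the claim and Lemma \ref{char} (i), every class is $[\chi]$, where
$\chi=\sigma^i\lambda$ on $G_x$ for $x\in\Omega_i$, and $\lambda\in P^\vee$.
An element fixing points in two blocks lies in $Q$. So a given $\lambda$ defines a partial
character exactly when $(\lambda|_Q)'\in\Lambda$. Its class is zero exactly when $\lambda$ is
the sum of a character of $G$ and a character of $P$ trivial on $G_x$, where $x\in\Omega_0$.
Restriction to $Q$ maps $P^\vee$ onto $\widehat Q^P$, and its kernel comes from $G^\vee$.
It maps $G^\vee$ onto $\widehat Q^G=e\widehat Q^P$. It maps the characters trivial on $G_x$
onto $U^P$, because $P=QG_x$. This proves \eqref{formula}.

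Clearly $U+\sigma U\le W$, with equality if $Q$ is abelian. Moreover,
\begin{equation}\label{lambda}
W=U+\sigma U\quad\Longrightarrow\quad\Lambda=U'+\sigma Y.
\end{equation}
For if $\lambda\in\widehat Q'$ and $(1-\sigma)\lambda=\mu-\sigma\nu$ with $\mu,\nu\in U$, then
$\eta=\mu-\nu$ lies in $Y$ and $\lambda=\nu'+(2+\sigma)\eta/3$. Conversely,
$(1-\sigma)(\nu'+\sigma\eta)=(\nu+\eta)+\sigma(2\eta-\nu)$.

Suppose that $P=Q$. An element $\eta\in U$ of order $2$ amounts to a refinement of the
$\Omega_i$ to six blocks, on which $Q$ acts through $(\eta,\sigma\eta,\sigma^2\eta)$.
The group induced by $G$ on these blocks is $A_4$ exactly when $\eta\in Y$.
In that case $\sigma\eta\in\Lambda$ represents the pull-back of $[\kappa]$.
Every action as $A_4$ on six blocks arises in this way, for a suitable choice of the $\Omega_i$.

\medskip\noindent
(3-3) \emph{$Q|_{\Omega_0}$ is $A_4$ or $S_4$.}
The group $M=Q\cap(V_4)^3$ projects onto each factor $V_4$. These factors are simple
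$Q$-modules permuted by $\sigma$. If they are pairwise non-isomorphic, then $M=(V_4)^3$, and
$B=0$ by Corollary \ref{van} (ii). If they are isomorphic, then $Q/M$ embeds in
${\rm Aut}(V_4)=S_3$. Since $M=[M,Q]$, we get $|\widehat Q|\le2$. So $\widehat Q'=0$, and again $B=0$.

\medskip\noindent
(3-4) \emph{$Q|_{\Omega_0}=D_4$.}
Here $U=\{0,\varepsilon_0\}$. Put $\varepsilon_i=\sigma^i\varepsilon_0$.
Suppose first that $W=U+\sigma U$. If $Y=0$, then $B=0$.
If $Y=U$, then $\Lambda=\{0,\varepsilon_0,\varepsilon_1,\varepsilon_2\}$, and any element of
$P\setminus Q$ interchanges $\varepsilon_1$ and $\varepsilon_2$.
So $B\ne0$ exactly when $Y\ne0$ and $P=Q$. Then $G$ is of type (B), and $B\simeq\bZ/2\bZ$ is
generated by the pull-back of $[\kappa]$.

Now let $\psi\in W\setminus(U+\sigma U)$. We show that $G=12T57$.
Write $\bC[\Omega_i]=1\oplus\varepsilon_i\oplus\rho_i$ with $\rho_i$ irreducible of degree $2$.
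By Frobenius reciprocity $\psi$ occurs in $\bC[\Omega_0]\otimes\bC[\Omega_1]$, necessarily in
$\rho_0\otimes\rho_1$. Hence $\rho_1\simeq\psi\otimes\rho_0$, and the same elements of $Q$ act
as scalars in $\rho_0$ and in $\rho_1$. So the three projections $Q\to D_4/Z$ have the same
kernel $N=Q\cap Z^3$.

If $\sigma$ acted trivially on $Q/N$, one coset of $N$ would induce transpositions on all
three blocks. Then $\psi$ would vanish on this coset, which generates
${\rm Ker}\,\varepsilon_0$, contrary to $\psi\notin U$.
So $\sigma$ permutes the three non-trivial cosets cyclically.
Hence each $g\in Q\setminus N$ induces a $4$-cycle, a transposition and a double transposition
on the three blocks, in some order. If the $4$-cycle is on $\Omega_i$, then $g^2=z_i$, the
generator of the $i$-th factor of $Z^3$. Thus $N=Z^3$ is the Frattini subgroup of $Q$.
Conjugation by an element of $P\setminus Q$ would preserve the cycle type of $g$ on $\Omega_0$,
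hence the coset $gN$, while interchanging the other two cycle types.
So $P=Q$ and $G=12T57$.

For this group $[Q,Q]=\langle z_0z_1z_2\rangle$ and $\widehat Q=\widehat Q'\simeq(\bZ/4\bZ)^2$.
Also $Q_{xy}=\langle z_2\rangle$ for $x\in\Omega_0$ and $y\in\Omega_1$. Therefore
\[\Lambda=\{\lambda\mid\lambda(z_1)=\lambda(z_2)\}=\{\lambda\mid\lambda(z_0)=0\}\]
has order $8$. An element $\lambda\in\Lambda$ of order $4$ satisfies
\begin{equation}\label{57}
\lambda(z_0)=0,\qquad\lambda(z_1)=\lambda(z_2)=1/2.
\end{equation}
If $g^2=z_0$, then $2\lambda(g)=0\ne\varepsilon_0(g)$, so $2\lambda$ is $\varepsilon_1$ or
$\varepsilon_2$. Hence $B=\Lambda/\langle\varepsilon_0\rangle\simeq\bZ/4\bZ$, and twice a
generator is the pull-back of $[\kappa]$.

\medskip\noindent
(3-5) \emph{$Q|_{\Omega_0}=E$ is $C_4$ or $V_4$.}
Identify $\Omega$ with $E\times\bZ/3\bZ$ so that $\sigma$ is as in Section \ref{S1}.
Then $Q\le E^3$, so \eqref{lambda} applies. We have $Q=C\oplus R$, where $C$ consists of the
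constant triples in $Q$ and $R=Q\cap Q^{(1)}$. Regard $C$ as a subgroup of $E$. Then
$U=E^\vee$, $Y=(E/C)^\vee$ and $\widehat Q'=R^\vee$, and $\mu\mapsto\mu'$ is restriction to $R$.
By \eqref{star}, $R\ne0$. As $\sigma$ fixes no non-zero element of $R$, its order is $4$ or $16$.

If $P\ne Q$, the Frattini argument gives $\tau\in P\setminus Q$ inverting $\sigma$.
Then $\tau=\tau_d$, where $d$ normalizes $C$ and $d^2\in C$.
If $d\in E$, then $U^P=U$. If $d\notin E$, then $Z$ is the only subgroup of order $2$ in $E$
normalized by $d$, and $U^P=(1-\tau)U=(E/Z)^\vee$.

(a) \emph{$|R|=16$.} Then $U\simeq U'$ and $\widehat Q'=U'\oplus\sigma U'$, so
$\Lambda=U'\oplus\sigma Y$.
If $P=Q$, then $\eta\mapsto\sigma\eta$ gives $Y\simeq B$. For $Y\neq0$ the group is of type (B).
Here $B\simeq\bZ/2\bZ$ unless $C=0$, in which case $G$ is $12T31$ or $12T32$ and $B\simeq E^\vee$.
If $P\ne Q$, then
\[\tau(\mu'+\sigma\eta)=(\tau\mu-\tau\eta)'-\sigma\tau\eta,\]
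so $\mu'+\sigma\eta$ is invariant exactly when $\eta=\mu-\tau\mu$.
Thus $B\simeq Y\cap(1-\tau)U$. This is $\bZ/2\bZ$ if $d\notin E$ and $C\le Z$, and is $0$
otherwise. We obtain type (C) with $j=1,2$.

(b) \emph{$|R|=4$ and $R$ is transitive on $\Omega_0$.}
Then $U\to\widehat Q'$ is bijective and $P$-equivariant, so $B=0$.
Here $R\langle\sigma\rangle\simeq A_4$ is transitive. If $P=Q$ and $Y\ne0$, then $G$ is the
group $A_4\times C_2$ excluded from type (B).

(c) \emph{$|R|=4$ and $R|_{\Omega_0}$ has order $2$.}
Then $U'=\{0,u\}$ and $\widehat Q'=\{0,u,\sigma u,\sigma^2u\}$.
If $P=Q$, then $\eta\mapsto\sigma\eta$ again gives $Y\simeq B$. So either $B=0$, or $G$ is of
type (B) and $B\simeq\bZ/2\bZ$.
If $P\ne Q$, then $\Lambda^P=U'$, so $B=0$ for $d\in E$.
For $d\notin E$ we have $R|_{\Omega_0}=Z$, so $(U^P)'=0$ and $B\simeq\bZ/2\bZ$.
Transitivity of $Q$ gives $C+Z=E$, whence $C=E$. This is type (C) with $j=3$.

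\subsection*{(4) No blocks of size $3$ or $4$}
One of the following three cases occurs.

\medskip\noindent
(4-1) \emph{$G$ is primitive.}
If $G=\PSL_2(\bF_{11})$, then $B\simeq\bZ/2\bZ$ by Lemma \ref{small} (i).
Otherwise $B=0$ by Corollary \ref{van} (i).

\medskip\noindent
(4-2) \emph{$G$ has a system $\overline\Omega=\{\Omega_1,\Omega_2\}$ of two blocks.}
Let $G_0$ be their stabilizer. Then $G_0|_{\Omega_1}$ has no blocks of size $3$.
If it is imprimitive, it lies in $C_2\wr S_3\simeq C_2\times S_4$ and contains $A_4$.
The $3$-elements of $G$ then generate a subdirect product of $A_4\times A_4$.
Its order is divisible by $9$, since otherwise $G_x$ would lie in a Sylow $2$-subgroup of index $3$.
So it is all of $A_4\times A_4$, and $B=0$ by Corollary \ref{van} (ii).

Let $G_0|_{\Omega_1}$ be primitive. We show that $B\to B(G_0,\Omega_1)$ is injective.
By the exact sequence
\[0\to J_{\overline\Omega}\to J_\Omega\to{\rm Ind}_{G_0}^GJ_{\Omega_1}\to0,\]
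a class in the kernel comes from some $\gamma\in H^2(G,J_{\overline\Omega})$.
By Proposition \ref{two}, the character $\gamma_{\Omega_1\Omega_2}$ of $G_0$ is trivial on
$G_{xy}$ for all $x\in\Omega_1$ and $y\in\Omega_2$.
A Sylow $5$-subgroup of $G_0$ fixes exactly one such pair, so this $G_{xy}$ contains its
normalizer in $G_0$. By the Frattini argument, $G_{xy}$ lies in no proper normal subgroup of $G_0$.
Hence $\gamma_{\Omega_1\Omega_2}=0$, and $\gamma\in B(G,\overline\Omega)=0$.

By Lemma \ref{small} (iii), $B=0$ unless $G_0|_{\Omega_1}=A_5$.
If $G_0=A_5\times A_5$, then $B=0$ by Corollary \ref{van} (ii).
Otherwise $G_0\simeq A_5$ and $G_x\simeq D_5$, so $B=\langle[\kappa]\rangle\simeq\bZ/2\bZ$.
Then $G$ is $S_5$, of type (D), or $A_5\times C_2$ with $A_5$ intransitive, of type (B).

\medskip\noindent
(4-3) \emph{$G$ induces a primitive group $\overline G$ on six blocks.}
Let $N\le\bF_2^6$ be the kernel. Suppose that $N$ contains a non-constant vector $u$.
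Its orbit under $A_5$ has more than two elements, so some $u+gu$ has weight $2$ or $4$.
By $2$-transitivity, $N$ contains all vectors of even weight, and Corollary \ref{van} (ii) applies.
So $B=0$ unless $\overline G=A_5$. In that case $G$ is of type (B), and $B\simeq\bZ/2\bZ$ is
generated by the pull-back of $[\kappa]$.

Let $|N|\le2$, and let $\Gamma$ be the last term of the derived series of $G$.
If $\Gamma$ is intransitive, we are in case (4-2), and for $\overline G=A_5$ we have the
group $A_5\times C_2$ found there. Let $\Gamma$ be transitive.
It is not $A_6$, which has no subgroup of order $30$. It is not $\SL_2(\bF_5)$ or
$\SL_2(\bF_9)$, where a subgroup of index $12$ would contain the unique, central involution.
So $\Gamma=A_5$. If $G=\Gamma$, then $G$ is of type (D) and Lemma \ref{small} (i) applies.
Otherwise $|N|=2$, because the subgroups of order $10$ in $S_5$ lie in $A_5$.
The normalizer $G_1$ of a subgroup $V_4\le\Gamma$ is transitive and has index $5$.
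The orbits of $V_4$ are blocks for $G_1$, with kernel $Q=V_4\times N$.
By \eqref{faith}, $G_1$ has no blocks of size $3$, so it falls under (3-5) (b).
Hence $B\le B(G_1,\Omega)=0$. For $\overline G=A_5$, this is the group $A_5\times C_2$
excluded from type (B). \qed

\section{Proof of Theorem \ref{main2}}\label{S5}

By Theorems \ref{known} and \ref{main1}, it remains to decide when $\beta|_D=0$ for
$\beta\in B$ and $D=G_v$. This can be tested on a Sylow $2$-subgroup of $D$, and so can the
conditions of the theorem, up to conjugacy. Since the family of the $G_v$ is closed under
conjugation, we may assume that $D$ lies in a fixed Sylow $2$-subgroup of $G$.

\subsection*{(1) Types (A) and (D)}
For type (A), apply Lemma \ref{odd} to $D$ and then Lemma \ref{small} (i) to $\overline G$.
Lemma \ref{small} (i) also covers $A_5$ and $\PSL_2(\bF_{11})$.
For $S_4$ and $S_5$ the generator is $[\kappa]$, and the non-trivial $2$-elements with fixed
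points are the involutions of $[G,G]$. If $V_4\le D\cap[G,G]$, then $\kappa$ does not extend.
Otherwise $D$ is abelian and contains at most one such involution, so $\kappa$ extends.

\subsection*{(2) Type (B)}
Let $\pi:G\to\overline G$ be the projection and $\chi=\kappa\circ\pi$.
By Section \ref{S4}, $[\chi]$ generates $B$ except for the three special groups.
If $g_1,g_2,g_3$ are as in Table 2, then $\chi(g_i)=1/2$ and $\chi(g_1g_2g_3)=0$, so $\chi$
does not extend to $D$.

Suppose that there is no such triple. Let $\pi(D)\le\{1,v_1,v_2,v_3\}\simeq V_4$, and let
$\Delta_i$ be the union of the two blocks fixed by $v_i$. These sets partition $\Omega$.
If some $v_i$ has no lift in $D$ with a fixed point, then the character of $V_4$ with kernel
$\langle v_i\rangle$ extends $\chi$.

Otherwise choose such lifts $g_1,g_2,g_3$. For every choice, $g_1g_2g_3$ must be the
permutation $w$ which interchanges the two points of each block. So each $g_i$ is unique, and
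is therefore a central involution of $D$. It fixes one block of $\Delta_i$ pointwise and
commutes with the $g_j$ $(j\ne i)$, which interchange the two blocks. So it fixes $\Delta_i$ pointwise.
If $n\in D\cap{\rm Ker}\,\pi$ fixes a point of $\Delta_i$, then so does $ng_i$, and hence $n=1$.
Thus $D\cap{\rm Ker}\,\pi=\{1,w\}$, the $g_i$ form a basis of $D\simeq(C_2)^3$, and
$g_i\mapsto1/2$ extends $\chi$.

\subsection*{(3) Type (C)}
Keep the notation of (3-5) and let $D\le P$.
Let the generator $[\chi]$ be defined by $\lambda\in P^\vee$. On $P$ we may replace $\chi$ by
$\chi-\lambda$, so that $\chi=0$ on $P_x$ for $x\in\Omega_0$.
Since $\sigma\lambda-\lambda\in U+\sigma U$ on $Q$, there is $\mu\in U=E^\vee$ with $\chi=\mu$ on
$P_y$ for $y\in\Omega_1$. By conjugation, $\chi=\tau\mu$ on $P_y$ for $y\in\Omega_2$.
As $\chi$ does not extend to $P$, we have $\mu\notin U^P$.
So $\mu(z)=1/2$, and $\mu-\tau\mu$ has kernel $Z$.

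An extension of $\chi$ to $D$ factors through $\overline D=D|_{\Omega_0}\le D_4$.
For $i=1,2$, let $E_i\le E$ be the image in $\overline D$ of $D_y$, where $y\in\Omega_i$.
Then $\chi$ extends if and only if some $\psi\in\overline D^\vee$ satisfies
\[
\psi=0\text{ on transpositions},\qquad\psi=\mu\text{ on }E_1,\qquad\psi=\tau\mu\text{ on }E_2.
\]
Condition (C1) says that $E_1\cap E_2\not\le Z$.
Condition (C2) says that $z\in E_1$ and that $\overline D$ contains a transposition $t$, and
hence also the transposition $tz$. Each condition rules out $\psi$.

Suppose that both fail. If $\overline D$ contains no transposition, it is abelian, and $\psi$
exists because $\mu=\tau\mu$ on $E_1\cap E_2$.
If $\overline D$ contains a transposition $t$, then $E_1\cap Z=0$. So $\mu$ agrees on $E_1$
with one of the two characters $\psi$ of $D_4$ which vanish on transpositions.
Since $tE_1t^{-1}=E_2$, also $\psi=\tau\mu$ on $E_2$. This completes (i).

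\subsection*{(4) $G=12T31$ and $12T32$}
The class of $\eta\in E^\vee\simeq B$ is defined by $\lambda=\sigma\eta$.
On $Q$, the partial character $\chi-\lambda$ takes the values $0$, $-\eta(a)$ and $2\eta(a)$
at $(0,a,-a)$, $(a,0,-a)$ and $(a,-a,0)$ respectively.
As in (3), it extends to $D\le Q$ exactly when $-\eta=2\eta$ on $E_1\cap E_2=E(D)$, that is,
when $\eta$ vanishes on $E(D)$. Dualizing gives (ii).

\subsection*{(5) $G=12T57$}
Let $\beta=[\chi]$ be the generator defined by $\lambda$ as in \eqref{57}, and let $D\le Q$.
By (2), $2\beta|_D\ne0$ forces $D$ to map onto the Frattini quotient $Q/Z^3$.
So $2\beta|_D\ne0$ exactly when $D=Q$.

If $D$ fixes a point, then $\chi$ extends to $D$. If $D$ has no element of order $4$, then
$D\le Z^3$, and $\chi$ extends by Lemma \ref{char} (ii).
Finally, let $D\ne Q$ have no fixed point and contain an element $g$ of order $4$.
Then $D=\langle g\rangle(D\cap Z^3)$. After conjugation, $g$ induces a transposition on
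$\Omega_0$ and $g^2=z_j$, where $\{j,l\}=\{1,2\}$.
As $D$ fixes no point of $\Omega_0$, it contains $u=z_0$ or $u=z_0z_l$.
Both $g$ and $gu$ fix points of $\Omega_0$, so an extension of $\chi$ would give $\chi(u)=\lambda(u)$.
But conjugation invariance and \eqref{57} give
\[
\chi(z_0)=\chi(z_1)=1/2\ne\lambda(z_0),\qquad\chi(z_0z_l)=\chi(z_1z_2)=0\ne\lambda(z_0z_l).
\]
So $\beta|_D\ne0$, which proves (iii). \qed

\section{Comparison with the tables of Hoshi, Kanai and Yamasaki}\label{S6}

Tables $2$-$1$ to $2$-$5$ of \cite{HKY23} describe, group by group, the minimal subgroups
satisfying the conditions of Theorem \ref{main2}. We do not reprint every row, but show how
the rows arise. Here we use Table 1 and the abstract structure of the groups $12Tm$.

\medskip\noindent
\emph{Type (A).} A $2$-group preserving a block of size $3$ fixes a point in it.
So the minimal subgroups are the $2$-groups on two generators whose orbit lengths are all
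divisible by $4$. If a Sylow $2$-subgroup of $G$ has two generators, they are the Sylow
$2$-subgroups themselves. This gives $V_4$ for $m=2$, $3$, $4$, $16$, $18$, $20$, $70$, $71$,
$130$, $132$, $133$, $194$; $C_4\times C_2$ for $m=40,171$; $D_4$ for $m=34,172$; the
quaternion group for $m=47,122,174,232$; and $(C_2)^3\rtimes C_4$ for $m=246$.
If the Sylow $2$-subgroup is $(C_2)^3$, as for $m=10,37$, they are the groups $V_4$ with three
orbits of length $4$. For $m=214$ they are the groups of order $8$ with orbit lengths $4,8$.

\medskip\noindent
\emph{Type (B).} The condition reads $V_4\le D\cap[G,G]$ for $m=7,75$, and $(C_4)^2\le D$ for $m=55$.
For $m=31$, we have $E(D)=E$ exactly when $(C_4)^2\le D$, and $E(D)\ne0$ exactly when $V_4\le D$.
This is Table $2$-$3$.
For $m=32$, the three groups $\langle(a,0,a),(a,a,0)\rangle$ with $a\ne0$ are the subgroups
$V_4$ whose orbits all have length $2$. This is Table $2$-$5$.
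For $m=57$, the groups $\langle g,u\rangle\simeq C_4\times C_2$ of Section \ref{S5} (5) have
orbit lengths $4,2,2,2,2$ or $4,4,2,2$. This is Table $2$-$4$.

\medskip\noindent
\emph{Type (C).} One takes the group generated by the two elements in (C1) or (C2).
For $m=64$, (C1) gives $(C_4)^2$ and (C2) gives $D_4$ with orbit lengths $4,4,2,2$.
For $m=54$, (C1) cannot hold, while (C2) gives $V_4$ or $C_4\times C_2$ from $(z,0,0)$ and
$D_4$ from $(z,0,z)$.
For $m=102$, (C1) gives $V_4$, while (C2) gives $C_4\times C_2$ from $(z,0,0)$ and
$(C_4\times C_2)\rtimes C_2$ from $(z,0,z)$.

\medskip\noindent
\emph{The choice of $H$.} Theorem \ref{main2} refers only to the action on $G/H$, so it
gives $\Sha(T)$ for every $H$. For the groups in Tables $2$-$1$ and $2$-$3$, \cite{HKY23}
observes in addition that the condition is invariant under ${\rm Aut}(G)$.
This is evident for type (D), for $m=7,31,55,75$, and for type (A) when the Sylow
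$2$-subgroups have two generators. Twelve groups remain.

For seven of them, of type (A), the kernel of $G\to\overline G$ is characteristic.
Modulo the largest normal $3$-subgroup $O$, it is the center for $m=43,176,234$.
It is generated by the element acting as $-1$ on $O$ for $m=117,168$, and by the reflections
of $O$ for $m=261,280$.

For $m=52,64,65,96,97$, the subgroups $Q$ and $V=Z^3\cap Q^{(1)}$ are characteristic, and
(C1) says that $(C_4)^2\le D\cap Q$. In (C2), whether $h\in P\setminus Q$ induces a
transposition on $\Omega_0$ is determined by whether $h^2\in V$.
The other element in (C2) is either an element of $V$ not commuting with $h$, or the product of the
central involution of $G$ and the involution of $V$ commuting with $h$.
These descriptions are invariant under ${\rm Aut}(G)$.

\begin{thebibliography}{LMFDB}
\bibitem[BLP19]{BLP19} E. Bayer-Fluckiger, T.-Y. Lee, R. Parimala,
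{\it Hasse principles for multinorm equations}, Adv. Math. \textbf{356} (2019) 106818.
\bibitem[Cam77]{Cam77} P. J. Cameron,
{\it Cohomological aspects of two-graphs}, Math. Z. \textbf{157} (1977) 101--119.
\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc,
{\it Principal homogeneous spaces under flasque tori: Applications},
J. Algebra \textbf{106} (1987) 148--205.
\bibitem[CHM98]{CHM98} J. H. Conway, A. Hulpke, J. McKay,
{\it On transitive permutation groups}, LMS J. Comput. Math. \textbf{1} (1998) 1--8.
\bibitem[DM96]{DM96} J. D. Dixon, B. Mortimer,
{\it Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.
\bibitem[DP87]{DP87} Yu. A. Drakokhrust, V. P. Platonov,
{\it The Hasse norm principle for algebraic number fields},
Math. USSR-Izv. \textbf{29} (1987) 299--322.
\bibitem[HKY23]{HKY23} A. Hoshi, K. Kanai, A. Yamasaki,
{\it Norm one tori and Hasse norm principle, II: Degree $12$ case},
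J. Number Theory \textbf{244} (2023) 84--110; arXiv:2003.08253.
\bibitem[Kar87]{Kar87} G. Karpilovsky,
{\it The Schur multiplier}, Oxford University Press, 1987.
\bibitem[Kun84]{Kun84} B. E. Kunyavskii,
{\it Arithmetic properties of three-dimensional algebraic tori},
J. Soviet Math. \textbf{26} (1984) 1898--1901.
\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration,
{\it The $L$-functions and modular forms database: Galois groups},
{\tt https://www.lmfdb.org/GaloisGroup}.
\bibitem[MN22]{MN22} A. Macedo, R. Newton,
{\it Explicit methods for the Hasse norm principle and applications to $A_n$ and $S_n$ extensions},
Math. Proc. Cambridge Philos. Soc. \textbf{172} (2022) 489--529.
\bibitem[MS75]{MS75} C. L. Mallows, N. J. A. Sloane,
{\it Two-graphs, switching classes and Euler graphs are equal in number},
SIAM J. Appl. Math. \textbf{28} (1975) 876--880.
\bibitem[Oki25]{Oki25} Y. Oki,
{\it The Hasse norm principle for some extensions of degree having square-free prime factors},
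arXiv:2504.19453.
\bibitem[Ono63]{Ono63} T. Ono,
{\it On the Tamagawa number of algebraic tori}, Ann. of Math. (2) \textbf{78} (1963) 47--73.
\bibitem[PR94]{PR94} V. P. Platonov, A. Rapinchuk,
{\it Algebraic groups and number theory}, Academic Press, 1994.
\bibitem[Roy87]{Roy87} G. F. Royle,
{\it The transitive groups of degree twelve}, J. Symbolic Comput. \textbf{4} (1987) 255--268.
\bibitem[Vos70]{Vos70} V. E. Voskresenskii,
{\it Birational properties of linear algebraic groups}, Math. USSR-Izv. \textbf{4} (1970) 1--17.
\end{thebibliography}
\end{document}
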